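\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Minimal surfaces in high codimension]{Two-dimensional minimal surfaces in a random environment of high codimension\\ have energy exponent $1/2$}
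\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A harmonic minimal surface is a map from a box of size $L$ in $\Z^d$ to $\R^n$, with zero boundary values, which minimises the sum of an elastic energy and a short-range random potential. We show that for $d=2$ and all large $n$ the variance of the minimal energy is of exact order $L$. The fluctuations come from the disorder next to the boundary, and the scaling relation $\chi=2\xi+d-2$ fails for the total energy. The proof rests on local bounds for heights and energies, which for $d=3$ show that the height exponent decays polynomially in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces in a random environment, also known as random elastic manifolds, model domain walls and other elastic objects pinned by impurities. A $d$-dimensional surface with $n$ transversal components is a function $\phi:\Z^d\to\R^n$, and one looks for the minimiser of
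\begin{equation}\label{eq:formal}
\frac12\sum_{u\sim v}|\phi_u-\phi_v|^2+\lambda\sum_v\eta_{v,\phi_v},
\end{equation}
where $\eta$ is a random potential with short-range correlations. In a box of size $L$, the heights of the minimiser are expected to be of order $L^\xi$ and the minimal energy to fluctuate on a scale $L^\chi$. The basic problem is to find the exponents $\xi$ and $\chi$.

A balance of energies indicates what to expect. Displacing the surface by $h$ costs elastic energy $h^2L^{d-2}$. Equating this with $L^\chi$ gives the \emph{scaling relation}, and equating it with the fluctuation $L^{d/2}h^{-n/2}$ of the potential averaged over a ball of radius $h$ gives the \emph{Flory exponent}:
\begin{equation}\label{eq:scaling}
\chi=2\xi+d-2,\qquad \xi_{\mathrm{Flory}}=\frac{4-d}{4+n}.
\end{equation}
For $d\in\{2,3\}$, Dembin, Elboim, Hadas and Peled \cite{DEHP} established
\begin{equation}\label{eq:known}
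\frac{4-d}{4+n}\le\xi\le\frac{4-d}{4},\qquad \chi\le\frac d2 .
\end{equation}
The upper bounds do not improve with $n$, although the Flory exponent is believed to be accurate for large $n$ \cite{MP,BF}. To our knowledge, neither exponent has been determined for any $n$ in these dimensions.

\smallskip

In this paper we determine the energy exponent of two-dimensional surfaces of large codimension: \emph{it equals $1/2$}. This is not the value suggested by \eqref{eq:scaling}. The reason is that the bulk contributes so little to the fluctuations that it is dominated by a layer of bounded width along the boundary.

We begin with the definition of the model and the statement of our results. We then place them in the literature and list some open questions.

\subsection{Reminder: harmonic minimal surfaces}

We work in the main setting of \cite{DEHP}. Let $b:\R^n\to[0,\infty)$ be a Lipschitz function which vanishes outside the unit ball, with $\int b^2=1$. Given independent white noises $W=(W_v)_{v\in\Z^d}$ on $\R^n$, the potential is the continuous version of
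\[
\eta_{v,y}:=W_v\big(b(\cdot-y)\big),\qquad v\in\Z^d,\ y\in\R^n .
\]
For an integer $L\ge1$ let $\Lambda=\Lambda_L:=\{-L,\dots,L\}^d$. For $\lambda>0$ and $\phi:\Z^d\to\R^n$ vanishing outside $\Lambda$, we set
\begin{equation}\label{eq:H}
H^W(\phi):=\frac12\,\cE(\phi,\phi)+\lambda\sum_{v\in\Lambda}\eta_{v,\phi_v},
\qquad \cE(f,g):=\sum_{u\sim v}(f_u-f_v)\cdot(g_u-g_v),
\end{equation}
where each edge of $\Z^d$ is counted once. A minimiser exists almost surely \cite{DEHP}. The \emph{minimal surface} $\phi^W$ is the lexicographically first one, and the \emph{ground energy} is $\GE(W):=H^W(\phi^W)$. We drop $W$ from the notation when no confusion can arise.

We use the Euclidean norm on $\R^n$ and the supremum norm on $\Z^d$, both written $|\cdot|$, and we set $r(v):=\dist(v,\Lambda^c)$. The $L^p(\bbP)$ norm is $\|\cdot\|_p$. Constants $C,c$ are \emph{absolute}, while $C_*,c_*$ may depend on $n,b,\lambda$ but never on $L$. Their values may change from line to line.

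\subsection{Main result I: the energy exponent in dimension two}

Let $\cF_r$ be the $\sigma$-field generated by the noises $W_v$ with $v\in\Lambda$ and $r(v)\le r$.

\begin{theorem}[Energy fluctuations]\label{th:energy}
Let $d=2$. There is $n_0$ such that for all $n\ge n_0$, all $b$, all $\lambda>0$ and all $L\ge1$,
\begin{equation}\label{eq:main}
c_*L\le\Var(\GE)\le\big\|\GE-\bbE[\GE]\big\|_n^2\le C_*L .
\end{equation}
Moreover, for every $r\ge1$,
\begin{equation}\label{eq:layer}
\big\|\GE-\bbE[\GE\,|\,\cF_r]\big\|_2^2\le C_*\,L\,r^{-1/2}.
\end{equation}
\end{theorem}

By \eqref{eq:main}, the variables $(\GE-\bbE[\GE])/\sqrt L$ are tight and none of their limit laws is degenerate. Thus $\chi=1/2$. By \eqref{eq:layer}, a boundary layer whose width does not depend on $L$ accounts for any prescribed fraction less than one of the variance.

The lower bound in \eqref{eq:main} is the easy half. The content of the theorem is the matching upper bound, to be compared with the bound $C_*L^2$ behind \eqref{eq:known}.

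\subsection{Main results II: local bounds for heights and energies}

Theorem~\ref{th:energy} follows from estimates which hold at every position and scale. Let $W'$ be an independent copy of $W$. For a Borel set $A\subset\Lambda\times\R^n$, we denote by $W[A]$ the white noise which equals $W'$ on $A$ and $W$ elsewhere. The effect of resampling the disorder above $S\subset\Lambda$ is measured by
\begin{equation}\label{eq:delta}
D_S:=\GE\big(W[S\times\R^n]\big)-\GE(W),\qquad \delta(S):=\|D_S\|_n .
\end{equation}
Note that the order of the moment is the codimension.

A \emph{cube} of side $\ell$ is a translate $Q$ of $\{1,\dots,\ell\}^d$, and for odd $k$ we write $kQ$ for the concentric cube of side $k\ell$. A cube $Q\subset\Lambda$ is \emph{admissible} if its side $\ell(Q)$ is a power of two and either $\ell(Q)=1$ or $5Q\subset\Lambda$. This property passes to subcubes whose side is a power of two. We set
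\begin{equation}\label{eq:alpha}
\alpha:=\begin{cases}\dfrac{13\log\log n}{\log n}&\text{if }d=2,\\[2mm] n^{-1/8}&\text{if }d=3,\end{cases}
\qquad\qquad\gamma:=d-2+2\alpha .
\end{equation}

\begin{theorem}[Local bounds]\label{th:local}
Let $d\in\{2,3\}$. There is $n_0$ such that for all $n\ge n_0$, all $b$, all $\lambda>0$ and all $L\ge1$,
\begin{gather}
\delta(Q)\le C_*\,\ell(Q)^{\gamma}\qquad\text{for every admissible cube }Q,\label{eq:loc1}\\
\|\phi_u-\phi_v\|_{2n}\le C_*|u-v|^{\alpha}\quad\text{for all }u,v\in\Lambda_{L+1},
\qquad \big\|\max_v|\phi_v|\big\|_{2n}\le C_*L^{\alpha}.\label{eq:loc2}
\end{gather}
\end{theorem}

\begin{remark}
For $d=2$ and large $n$ we obtain $2\xi\le2\alpha<1/2=\chi$. Hence the scaling relation in \eqref{eq:scaling} is false for the total energy, whether $\xi$ is defined through typical or maximal heights. This is consistent with the rigorous versions in \cite[Section~1.3]{DEHP}, where the inequality $\chi\le2\xi+d-2$ concerns the disorder in the middle of the box.
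\end{remark}

\begin{remark}\label{rem:three}
For $d=3$ and large $n$, \eqref{eq:known} and \eqref{eq:loc2} give
\[
\frac1{4+n}\le\xi\le n^{-1/8},
\]
so $\xi$ lies between two negative powers of $n$. We also show in Section~\ref{sec:energy} that $\Var(\GE)\le C_*L^{2+4\alpha}$, that is, $\chi\le1+2n^{-1/8}$.
\end{remark}

We prove Theorem~\ref{th:local} in Section~\ref{sec:local} by passing from energies to heights and back. In the first direction, a union bound over a net of the unit sphere of $\R^n$ costs only a constant factor in $L^n$. So $\delta$ controls the full Euclidean norm of the height increments, with constants independent of $n$.

In the other direction, we resample the disorder one periodic pattern of cells at a time, each time exhibiting a surface of nearly minimal energy which avoids those cells. The cost depends only on the oscillation of the surface in $d$ directions, which we choose at random and independently for different cubes. A random projection divides a squared norm by about $n$. As a result, resampling almost $n$ cubes together costs little more than resampling one, and this gain closes the argument.

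\subsection{Background}

The scaling relation goes back to Huse and Henley \cite{HH}. For large $n$, the Flory exponent was obtained through replica symmetry breaking by M\'ezard and Parisi \cite{MP}, and through the functional renormalisation group near $d=4$ by Balents and Fisher \cite{BF}. Ben Arous and Kivimae \cite{BK} have rigorously computed wandering exponents for $d=1$, in a regime where $n$ is sent to infinity before $L$. In our results $n$ is fixed and $L$ is arbitrary.

The closest work is \cite{DEHP}, and we use several of its ideas. The first is the exact behaviour of \eqref{eq:H} under shifts of the disorder, known in physics as statistical tilt symmetry \cite{SVBO}. The second is the use of this identity, with a decomposition of the Green function into scales, to bound heights by local energy fluctuations. Lemma~\ref{lem:test} and Proposition~\ref{pr:heights} are versions of that argument whose constants do not depend on $n$.

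The paper \cite{DEHP} also bounds the effect of resampling by the maximal height, in the spirit of the proofs of the scaling relation in first-passage percolation \cite{Cha,AD}. It observes that all boundary scales contribute to the energy fluctuations, and it proves lower bounds on them. Our Proposition~\ref{pr:resample} differs in two respects, both needed here: it involves local oscillations in place of heights, and it treats many cubes at once.

Exact exponents are known when the potential is a fractional Brownian field \cite{DEP}, a strongly correlated environment. For short-range disorder, improvements of the standard variance bound were obtained by Dembin and Garban \cite{DG} for minimal cuts and by Su \cite{Su} for interfaces in a random potential. The latter paper also reports an announcement by Fischer, Olzhabayev and Wagner on superconcentration in ambient dimensions three and four. Multi-scale resampling arguments for rotationally invariant first-passage percolation are developed in \cite{BSS,AB}.

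\subsection{Future perspectives}

Our threshold $n_0$ is very large. The Flory value satisfies $2\xi<1/2$ in $d=2$ exactly when $n\ge5$, so Theorem~\ref{th:energy} may already hold for small codimensions. The bounds \eqref{eq:alpha} are not expected to be sharp either: we do not reach the predicted order $1/n$.

In view of \eqref{eq:layer}, it is natural to conjecture that $\Var(\GE)/L$ converges and that the ground energy obeys a central limit theorem. This seems to require that the surface near a boundary point depends weakly on distant disorder, which our estimates do not provide.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:tools} collects the basic properties of shifts and resampling.
\item Sections~\ref{sec:local} and~\ref{sec:energy} contain the proofs of Theorems~\ref{th:local} and~\ref{th:energy}, respectively.
\item Appendix~\ref{sec:heat} derives a standard heat kernel bound.
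\end{itemize}

\section{Shifts and resampling}\label{sec:tools}

From now on $d\in\{2,3\}$.

\subsection{Resampling}

The variable $D_S$ is symmetric, as one sees by exchanging $W$ and $W'$ above $S$. It is shown in \cite[Assumption (Conc), verified there for this disorder]{DEHP} that, given the disorder outside $S$, the ground energy has sub-Gaussian fluctuations on the scale $\lambda\sqrt{|S|}$. In particular
\begin{equation}\label{eq:apriori}
\delta(S)\le C_*\sqrt{|S|}.
\end{equation}
Resampling first above $S$ and then above $S'$, with independent copies of the noise, gives
\begin{equation}\label{eq:subadd}
\delta(S\cup S')\le\delta(S)+\delta(S').
\end{equation}

\begin{lemma}\label{lem:agree}
If two white noises $W_1,W_2$, with an arbitrary joint law, coincide outside $S\times\R^n$, then for all $t>0$
\[
\bbP\big(|\GE(W_1)-\GE(W_2)|>2t\big)\le2\,\bbP(|D_S|>t).
\]
\end{lemma}

\begin{proof}
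Let $W_3$ agree with both noises outside $S\times\R^n$, and with a further independent white noise on $S\times\R^n$. Then $\GE(W_3)-\GE(W_i)$ has the law of $D_S$ for $i=1,2$.
\end{proof}

We also note that the potential is local. If $A\subset A^+$ are deterministic, then almost surely the potentials of $W[A]$ and $W[A^+]$ agree at every $(v,y)$ such that
\begin{equation}\label{eq:locality}
\dist\big(y,\{y':(v,y')\in A^+\setminus A\}\big)>1 .
\end{equation}
Indeed, this holds for each fixed $y$, the set of such $y$ is open, and the potentials are continuous.

\subsection{Shifts}

For a deterministic $s:\Z^d\to\R^n$ vanishing outside $\Lambda$, let $W^s$ be the translated white noise whose potential is $(v,y)\mapsto\eta_{v,y+s_v}$. Expanding the square in \eqref{eq:H}, we have for every surface $\psi$
\[
H^W(\psi+s)=H^{W^s}(\psi)+\cE(s,\psi)+\tfrac12\cE(s,s).
\]
Write $\phi=\phi^W$ and $\tilde\phi=\phi^{W^s}$. The choice $\psi=\phi-s$ gives
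\begin{equation}\label{eq:shift1}
\GE(W^s)\le\GE(W)-\cE(s,\phi)+\tfrac12\cE(s,s).
\end{equation}
The choice $\psi=\tilde\phi$, combined with \eqref{eq:shift1}, shows that $\tilde\phi+s$ is a good competitor in the original environment:
\begin{equation}\label{eq:shift2}
H^W(\tilde\phi+s)\le\GE(W)+\cE(s,s)+\cE(s,\tilde\phi-\phi).
\end{equation}

For a scalar function $f$ we interpret $\cE(f,\phi)$ as a vector in $\R^n$.

\begin{lemma}\label{lem:test}
If $f:\Z^d\to\R$ vanishes outside $S\subset\Lambda$, then
\[
\|\cE(f,\phi)\|_{2n}^2\le160\,\cE(f,f)\,\delta(S).
\]
\end{lemma}

\begin{proof}
We may assume $\cE(f,f)=1$. Put $Y=\cE(f,\phi)$ and fix a $\frac12$-net of the unit sphere of $\R^n$ with at most $5^n$ points. If $|Y|>x$, then $e\cdot Y>x/2$ for some $e$ in the net, and \eqref{eq:shift1} with $s=\frac x2fe$ gives $\GE(W)-\GE(W^s)>x^2/8$. By Lemma~\ref{lem:agree},
\[
\bbP(|Y|>x)\le2\cdot5^n\,\bbP(|D_S|>x^2/16).
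\]
Integrating, we get $\bbE|Y|^{2n}\le2\cdot80^n\,\bbE|D_S|^n$.
\end{proof}

\section{Proof of Theorem~\ref{th:local}: a bootstrap via random projections}\label{sec:local}

We take $n$ so large that $\alpha\le1/8$. The quantity to be bounded is
\begin{equation}\label{eq:K}
K:=\max_{Q\text{ admissible}}\frac{\delta(Q)}{\ell(Q)^\gamma}.
\end{equation}
It is finite by \eqref{eq:apriori}, but a priori it depends on $L$. We will prove that $K\le\frac12K+C_*$ by means of three propositions. The first one turns $K$ into a bound on heights.

\begin{proposition}[From energies to heights]\label{pr:heights}
For all $u,v\in\Lambda_{L+1}$,
\begin{equation}\label{eq:holder}
\|\phi_u-\phi_v\|_{2n}\le C\alpha^{-2}\sqrt K\,|u-v|^\alpha .
\end{equation}
If $|u-v|\le3\min\{r(u),r(v)\}$, then $\alpha^{-2}$ can be replaced by $\alpha^{-1}$.
\end{proposition}

We next introduce the random projections, which play the same role as in the Johnson--Lindenstrauss lemma \cite{JL}. Let $m=\lfloor n/d\rfloor$. A \emph{random frame} is a $d\times n$ matrix $\Pi$ whose $a$-th row has independent uniform entries $\pm m^{-1/2}$ in columns $(a-1)m+1,\dots,am$, and zeros elsewhere. The rows are orthonormal, so
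\begin{equation}\label{eq:frame}
\Pi\Pi^{\mathsf T}=I_d,\qquad|\Pi y|_\infty\le|y|\quad\text{for }y\in\R^n.
\end{equation}

Let $N\ge2$, and let $\cB$ be a family of at most $N$ admissible cubes of the same side $\ell\ge2$, which we call \emph{blocks}. We attach to them independent random frames $(\Pi_B)_{B\in\cB}$, independent of $W$ and $W'$, and we set
\begin{equation}\label{eq:Sigma}
\osc_B(\psi):=\max_{u,v\in3B}|\Pi_B(\psi_u-\psi_v)|_\infty,\qquad
\Sigma(W):=\sum_{B\in\cB}\osc_B(\phi^W)^2 .
\end{equation}
The second proposition bounds this sum with no factor $N$.

\begin{proposition}[Projected oscillations]\label{pr:proj}
If $4N\lceil1/\alpha\rceil\le n$, then
\[
\|\Sigma(W)\|_n\le C\alpha^{-2}K\ell^{2\alpha}.
\]
\end{proposition}

The third proposition is the main step.

\begin{proposition}[From heights to energies]\label{pr:resample}
There is an absolute constant $c_0>0$ with the following property. Let $J\ge1$ be an integer with $NJ\log N\le c_0n$ and $\ell\ge2^{J+1}$. Suppose that the cubes $3B$, $B\in\cB$, are pairwise disjoint, and let $U=\bigcup_{B\in\cB}B$. Then
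\begin{equation}\label{eq:resample}
\delta(U)\le CJ^2(\log N)\,\ell^{d-2}\big(N+\|\Sigma(W)\|_n\big)+CNK\,(2^{-J}\ell)^\gamma .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $M$ be the power of two in $(\frac12n^{2/7},n^{2/7}]$, and set
\[
N:=M^d\le n^{6/7},\qquad J:=\lceil\gamma^{-1}\log_2N\rceil,\qquad\text{so that}\quad N2^{-J\gamma}\le1 .
\]
For $d=3$ we have $J\le C\log n$ and $\alpha^{-1}=n^{1/8}$. For $d=2$ we have $J\le C(\log n)^2$ and $\alpha^{-1}\le\log n$. Since $\frac67+\frac18<1$, the conditions on $N$ in Propositions~\ref{pr:proj} and~\ref{pr:resample} hold for large $n$.

Let $Q$ be admissible. If $\ell(Q)<2^{J+1}M$, then $\delta(Q)\le C_*$ by \eqref{eq:apriori}. Otherwise write $\ell(Q)=M\ell$ and partition $Q$ into $N$ blocks of side $\ell\ge2^{J+1}$. Sorting the blocks by their position modulo $3$ in each coordinate gives $3^d$ families, each with pairwise disjoint triples. By \eqref{eq:subadd} and the two propositions,
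\[
\frac{\delta(Q)}{\ell(Q)^\gamma}\le\vartheta K+C_*,\qquad\vartheta:=C\,\frac{J^2\alpha^{-2}\log n}{M^\gamma}.
\]
For $d=3$ we have $M^\gamma\ge M$, hence $\vartheta\le Cn^{1/4-2/7}(\log n)^3$. For $d=2$ we have $M^\gamma\ge\frac12n^{4\alpha/7}=\frac12(\log n)^{52/7}$, hence $\vartheta\le C(\log n)^{7-52/7}$. In both cases $\vartheta\le\frac12$ once $n$ exceeds an absolute constant.

Taking the maximum over $Q$ gives $K\le\frac12K+C_*$, which proves \eqref{eq:loc1}. The first bound in \eqref{eq:loc2} now follows from \eqref{eq:holder}. The second follows from the first by Lemma~\ref{lem:chain} below, applied to $V=\Lambda_{L+1}$, since $\phi$ vanishes at the corners of this cube.
\end{proof}

The three propositions are proved in the next three subsections.

\subsection{Proof of Proposition~\ref{pr:heights}}

For a power of two $\ell$ and $z\in\ell\Z^d$, let
\[
\omega_{\ell,z}(v):=\prod_{a=1}^d\big(1-|v_a-z_a|/\ell\big)_+ .
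\]
For each $\ell$ these functions form a partition of unity on $\Z^d$. Each of them changes by at most $1/\ell$ along an edge and is supported in a cube of side $2\ell$, or on a single site if $\ell=1$.

\begin{lemma}\label{lem:lip}
Let $\ell$ be a power of two and $Q$ any cube of side $2\ell$. Let $f$ vanish outside $Q\cap\Lambda$ and change by at most $1$ along each edge. Then
\[
\|\cE(f,\phi)\|_{2n}\le C\sqrt K\,\ell^{d-1+\alpha}\cdot\begin{cases}1&\text{if $Q$ is admissible},\\ \alpha^{-1}&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\cE(f,f)\le C\ell^d$ and $\frac12(d+\gamma)=d-1+\alpha$, so the admissible case follows from Lemma~\ref{lem:test}.

If $Q$ is not admissible, then $r\le6\ell$ on $Q$. For $k\in\{1,2,4,\dots\}$ let $\beta_k$ be the piecewise linear function of $r(v)$ which equals $1$ at $r=k$ and vanishes for $r\le k/2$ and for $r\ge2k$. These functions sum to $1$ on $\Lambda$. With $\ell_k:=\max\{1,k/16\}$ we write
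\[
f=\sum_{k\le8\ell}\ \sum_{z\in\ell_k\Z^d}f\,\beta_k\,\omega_{\ell_k,z}.
\]
Since $|f|\le r$, each term changes by at most $C$ along an edge. A non-zero term is supported either on a single site, or in a cube of side $2\ell_k$ containing a point with $r>8\ell_k$. Either way, its support lies in an admissible cube. By Lemma~\ref{lem:test}, it contributes at most $C\sqrt K\ell_k^{d-1+\alpha}$.

For each $k$ there are at most $C(\ell/\ell_k)^{d-1}$ non-zero terms, because $Q\cap\Lambda\cap\{r<2k\}$ is covered by $2d$ slabs of thickness $2k$ in $Q$. It remains to use $\sum_{k\le8\ell}\ell_k^\alpha\le C\alpha^{-1}\ell^\alpha$.
\end{proof}

Let $\Delta$ be the lattice Laplacian, normalised so that $\cE(f,g)=-\sum_v\Delta f(v)\,g(v)$. Let $q_t(u,v)$ be the kernel of $\rme^{t\Delta}$ with zero boundary values outside $\Lambda$. For $\ell\in\{1,2,4,\dots\}$ set
\[
g_\ell(u,v):=\int_{I_\ell}q_t(u,v)\,\dd t,\qquad I_1:=[0,1],\quad I_\ell:=(\ell^2/4,\ell^2]\ \text{ for }\ell\ge2 .
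\]
Since $\sum_\ell g_\ell$ is the Green function of $\Lambda$, we have
\[
\phi_u=\sum_\ell\phi^{(\ell)}_u,\qquad\text{where}\quad\phi_u^{(\ell)}:=\cE\big(g_\ell(u,\cdot),\phi\big).
\]
Let $\nabla$ denote a difference along an edge of $\Lambda_{L+1}$. By \eqref{eq:heat}, for $i,i'\in\{0,1\}$,
\begin{equation}\label{eq:gell}
|\nabla_u^{i}\nabla_v^{i'}g_\ell(u,v)|\le C\ell^{2-d-i-i'}\big(1+|u-v|/\ell\big)^{-d-1}.
\end{equation}

We split $g_\ell(u,\cdot)$ into the pieces $g_\ell(u,\cdot)\,\omega_{\ell,z}$. Such a piece changes by at most $C\ell^{1-d}(1+|u-z|/\ell)^{-d-1}$ along an edge. The cube of side $2\ell$ containing its support is admissible unless $|u-z|\ge r(u)-C\ell$. Summing the bounds of Lemma~\ref{lem:lip} over $z$, we obtain for $u\in\Lambda$
\begin{equation}\label{eq:scale1}
\|\phi_u^{(\ell)}\|_{2n}\le C\sqrt K\,\ell^\alpha\Big(1+\alpha^{-1}\min\Big\{1,\frac\ell{r(u)}\Big\}\Big),
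\end{equation}
while $\phi_u^{(\ell)}=0$ for $u\notin\Lambda$. The same argument for $\nabla_ug_\ell$ gains a factor $1/\ell$. Summing along a shortest path from $u$ to $v$, we get
\begin{equation}\label{eq:scale2}
\|\phi_u^{(\ell)}-\phi_v^{(\ell)}\|_{2n}\le C\alpha^{-1}\sqrt K\,\ell^{\alpha-1}|u-v| .
\end{equation}

Put $\rho=|u-v|$. The sum of \eqref{eq:scale2} over $\ell>\rho$ is at most $C\alpha^{-1}\sqrt K\rho^\alpha$. The sum of \eqref{eq:scale1} over $\ell\le\rho$ is at most $C\alpha^{-2}\sqrt K\rho^\alpha$ in general, and at most $C\alpha^{-1}\sqrt K\rho^\alpha$ when $\rho\le3r(u)$. The same holds at $v$, and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{pr:proj}}

We use chaining, with a large ratio between consecutive scales. Put $j:=\lceil1/\alpha\rceil$, so that $n\ge4j\ge dj+1$.

Let $V$ be a cube of side at most $4\ell$, with $\ell$ a power of two, and let $v_*$ be its corner with the smallest coordinates. Set
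\[
h_i:=\max\{1,4\ell\,2^{-ij}\},\qquad T_i:=V\cap(v_*+h_i\Z^d),\qquad0\le i\le I,
\]
where $I$ is the first index with $h_I=1$. Then $T_0=\{v_*\}$, $T_I=V$ and $|T_i|\le2^{dij}$. For $i\ge1$, each $v\in T_i$ has a parent $p_i(v)\in T_{i-1}$ at distance less than $h_{i-1}$. Define
\[
R_V:=\max_{1\le i\le I}\ \max_{v\in T_i}\ 2^{i/2}\,|\phi_v-\phi_{p_i(v)}| .
\]

\begin{lemma}\label{lem:chain}
If $\|\phi_u-\phi_v\|_{2n}\le F|u-v|^\alpha$ for all $u,v\in V$, then $\|R_V\|_{2n}\le CF\ell^\alpha$. Moreover $\max_{v\in V}|\phi_v-\phi_{v_*}|\le3R_V$.
\end{lemma}

\begin{proof}
Since $j\alpha\ge1$, we have $h_{i-1}^\alpha\le C\ell^\alpha2^{-i}$ for $1\le i\le I$. Hence
\[
\bbE\big[R_V^{2n}\big]\le(CF\ell^\alpha)^{2n}\sum_{i\ge1}2^{dij}\,2^{-in}\le(CF\ell^\alpha)^{2n}.
\]
The second claim follows by summing along the chain of parents.
\end{proof}

We apply this to $V=3B$ for $B\in\cB$. Since $5B\subset\Lambda$, we have $r>\ell$ on $3B$, so the sharper form of Proposition~\ref{pr:heights} applies. With $R:=\max_{B}R_{3B}$, and using $N^{1/n}\le2$, we obtain
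\begin{equation}\label{eq:R}
\|R^2\|_n\le C\alpha^{-2}K\ell^{2\alpha}.
\end{equation}

We now condition on $W$. By Hoeffding's inequality, for fixed $y\in\R^n$ and $t>0$,
\[
\bbP\big(|\Pi y|_\infty^2>t|y|^2/m\big)\le2d\,\rme^{-t/2}.
\]
Let $\zeta_B$ be the smallest non-negative number such that, for the sets $T_i$ of the cube $3B$,
\[
|\Pi_B(\phi_v-\phi_{p_i(v)})|_\infty^2\le\frac{2^{-i}R^2}{m}\,(\zeta_B+8ij)\qquad\text{for all }1\le i\le I,\ v\in T_i .
\]
A union bound gives
\[
\bbP(\zeta_B>t\,|\,W)\le2d\sum_{i\ge1}2^{dij}\rme^{-4ij-t/2}\le C\rme^{-t/2}.
\]
Summing along chains of parents gives $\osc_B(\phi)^2\le CR^2(j+\zeta_B)/n$. As $Nj\le n$, it follows that
\begin{equation}\label{eq:Sigmabound}
\Sigma(W)\le CR^2\Big(1+\frac1n\sum_{B\in\cB}\zeta_B\Big).
\end{equation}

Given $W$, the variables $\zeta_B$ are independent, so $\bbE[\exp(\frac14\sum_B\zeta_B)\,|\,W]\le C^N\le C^n$. The inequality $x^n\le n!\,\rme^x$ then yields $\bbE[(\sum_B\zeta_B)^n\,|\,W]\le(Cn)^n$. Together with \eqref{eq:R} and \eqref{eq:Sigmabound}, this proves the proposition.\qed

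\subsection{Proof of Proposition~\ref{pr:resample}}

We will enlarge the resampled set in many steps, controlling the increase of the ground energy at each of them. The difficulty is that we know the oscillation of the surface on a block, but not its height. We therefore resample periodic patterns and tilt the surface, so that wherever it lies, it can meet the pattern only above a small part of the block.

For a width $w\ge1$ and a \emph{colour} $\sigma\in\{0,\dots,19\}^d$, let
\[
\cC_{\sigma,w}:=w\sigma+[0,w)^d+20w\Z^d .
\]
For fixed $w$, these $20^d$ sets partition $\R^d$.

Let $B\in\cB$, and let $B'=B'_1\times\dots\times B'_d\subset B$ be a cube whose side $\ell'\ge4$ is a power of two. Denote by $v_*$ its corner with the smallest coordinates. The \emph{children} of $B'$ are its $3^d$ subcubes of side $\ell'/2$ whose corresponding corner lies in $v_*+\frac{\ell'}4\{0,1,2\}^d$. The \emph{tilt} associated with $B'$ and $w$ is
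\begin{equation}\label{eq:tilt}
s^{B}_v:=\frac{16w}{\ell'}\,\theta(v)\,\Pi_B^{\mathsf T}(v-v_*),\qquad
\theta(v):=\prod_{a=1}^d\Big(1-\frac{\dist(v_a,B'_a)}{\ell'}\Big)_+ .
\end{equation}
Note that $\theta=1$ on $B'$, and that every edge touching the support of $\theta$ has both endpoints in $3B'\subset3B$.

\begin{lemma}[Tilting a block]\label{lem:tilt}
For every $\psi:\Z^d\to\R^n$,
\begin{equation}\label{eq:tiltcost}
\cE(s^B,s^B)\le C\ell^{d-2}w^2,\qquad|\cE(s^B,\psi)|\le C\ell^{d-2}w\osc_B(\psi).
\end{equation}
If $\osc_B(\psi)\le w$, then for every colour $\sigma$ there is a child $B''$ of $B'$ such that
\begin{equation}\label{eq:avoid}
\dist\big(\psi_v+s^B_v,\ \Pi_B^{-1}(\cC_{\sigma,w})\big)>1\qquad\text{for all }v\in B'\setminus B''.
\end{equation}
\end{lemma}

\begin{proof}
Write $s^B=\sum_af_ae_a$, where $e_1,\dots,e_d$ are the rows of $\Pi_B$. Each $f_a$ equals $16w$ times a product of $d$ functions of one coordinate. Each factor is bounded by $2$ and supported on at most $3\ell'$ points. Its first differences are at most $C/\ell'$, and the absolute values of its second differences sum to at most $C/\ell'$. Hence
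\[
\cE(f_a,f_a)\le Cw^2(\ell')^{d-2},\qquad\sum_v|\Delta f_a(v)|\le Cw(\ell')^{d-2}.
\]
Since $\cE(s^B,\psi)=-\sum_a\sum_{v\in3B}\Delta f_a(v)\,e_a\cdot(\psi_v-\psi_{v_*})$ and $(\ell')^{d-2}\le\ell^{d-2}$, we get \eqref{eq:tiltcost}.

Suppose that the inequality in \eqref{eq:avoid} fails at two sites $u,v\in B'$. By \eqref{eq:frame}, each coordinate of
\[
\Pi_B(\psi_u+s^B_u-\psi_v-s^B_v)=\Pi_B(\psi_u-\psi_v)+\frac{16w}{\ell'}(u-v)
\]
lies within $w+2\le3w$ of $20w\Z$. Therefore each coordinate of $\frac{16w}{\ell'}(u-v)$ lies within $4w$ of $20w\Z$. Its absolute value is less than $16w$, so it must be at most $4w$. Thus $|u-v|\le\ell'/4$. Finally, any subset of $B'$ of diameter at most $\ell'/4$ is contained in a child of $B'$.
\end{proof}

We fix a level $x\ge N$ and divide the rest of the proof into four steps.

\medskip\noindent\emph{Step 1: the resampling scheme.}
We construct an increasing set $A\subset U\times\R^n$, starting from $A=\varnothing$ with all blocks \emph{unfinished}. There are at most $\lfloor\log_2N\rfloor+1$ \emph{rounds}, and we stop earlier if all blocks are finished.

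A round which starts with $k\ge1$ unfinished blocks uses the width $w$ given by
\begin{equation}\label{eq:width}
w^2:=\frac{2\cdot20^dJx}{k}\ge1 .
\end{equation}
We declare these $k$ blocks \emph{active} and go through the $20^d$ colours in a fixed order. For each colour $\sigma$, we reset $B':=B$ for every active block and then make $J$ \emph{moves}. In a move, each active block receives one of the following \emph{outcomes}.
\begin{itemize}
\item \emph{Failure.} The block stops being active until the next round.
\item \emph{A child $B''$ of $B'$.} We add $(B'\setminus B'')\times\Pi_B^{-1}(\cC_{\sigma,w})$ to $A$ and replace $B'$ by $B''$.
\end{itemize}
Since $\ell\ge2^{J+1}$, the side of $B'$ is at least $4$ before each move. After the $J$ moves, the cube $B'$ of an active block has side $2^{-J}\ell$. We call it the \emph{remainder} of $B$ for the colour $\sigma$.

The blocks which are still active at the end of the round become \emph{finished}. If $B$ is such a block and $v\in B$ lies in none of its $20^d$ remainders from that round, then $\{v\}\times\R^n\subset A$.

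A \emph{history} is any list of outcomes for an initial segment of the moves. The set of histories depends neither on $x$, nor on the frames, nor on the disorder. There are at most $CJ\log N$ moves, each with at most $(3^d+1)^N$ possible results. Hence the number of histories is at most $\exp(CNJ\log N)\le\rme^n$, provided $c_0$ is small enough.

\medskip\noindent\emph{Step 2: the good event.}
Given $x$ and the frames, a history $h$ determines the current set $A_h$. It also determines the sum $s_h$ of the tilts \eqref{eq:tilt} of the blocks active in the next move, with $s_h=0$ if there is no next move. Put
\[
W_h:=W[A_h],\qquad\widetilde W_h:=(W_h)^{s_h}.
\]
For a \emph{fixed} history, $A_h$ and $s_h$ are functions of the frames alone. So, conditionally on the frames, each of $W_h$ and $\widetilde W_h$ is a white noise. It follows that $\Sigma(W_h)$ and $\Sigma(\widetilde W_h)$ have the same law as $\Sigma(W)$. The event
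\[
G:=\big\{\Sigma(W_h)\le x\text{ and }\Sigma(\widetilde W_h)\le x\text{ for all histories }h\big\}
\]
therefore satisfies
\begin{equation}\label{eq:good}
\bbP(G^c)\le2\rme^n\,\bbP(\Sigma(W)>x).
\end{equation}
There are finitely many histories and frames, so we may also assume that the locality property \eqref{eq:locality} holds for all pairs of the sets $A_h$.

\medskip\noindent\emph{Step 3: choice of the outcomes.}
On the event $G$ we select a history as follows. Let $h$ be the current history, and let $\phi$ and $\tilde\phi$ be the minimal surfaces of $W_h$ and $\widetilde W_h$. An active block fails if $\osc_B(\tilde\phi)>w$. Otherwise it receives a child given by Lemma~\ref{lem:tilt} with $\psi=\tilde\phi$. Let $h^+$ be the resulting history.

Since $\Sigma(\widetilde W_h)\le x$, fewer than $x/w^2$ blocks fail in this move. By \eqref{eq:width}, fewer than $k/2$ blocks fail in the whole round. Thus all blocks are finished when the scheme stops.

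The cubes $3B$ are disjoint, so $s_h=s^B$ on each active block $B$. By \eqref{eq:avoid} and \eqref{eq:locality}, the surface $\tilde\phi+s_h$ has the same energy in the environments $W_h$ and $W_{h^+}$. Using \eqref{eq:shift2}, then \eqref{eq:tiltcost} and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\GE(W_{h^+})-\GE(W_h)&\le H^{W_h}(\tilde\phi+s_h)-\GE(W_h)\\
&\le C\ell^{d-2}\sum_{B\text{ active}}\Big(w^2+w\osc_B(\phi)+w\osc_B(\tilde\phi)\Big)\\
&\le C\ell^{d-2}\big(kw^2+2w\sqrt{kx}\big)\le CJ\ell^{d-2}x .
\end{align*}
Call a history \emph{complete} if all blocks are finished at its end. Summing over the moves, we have shown that on $G$ there is a complete history $h$ with
\begin{equation}\label{eq:total}
\GE(W_h)\le\GE(W)+\Gamma x,\qquad\Gamma:=CJ^2(\log N)\,\ell^{d-2}.
\end{equation}

\medskip\noindent\emph{Step 4: the remainders.}
For a complete history $h$, let $S_h$ be the union, over all blocks, of the remainders from the round in which the block was finished. This set depends only on $h$. It is a union of at most $20^dN$ admissible cubes of side $2^{-J}\ell$, so \eqref{eq:subadd} gives
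\begin{equation}\label{eq:remainder}
\delta(S_h)\le20^dNK\,(2^{-J}\ell)^\gamma .
\end{equation}

The white noises $W_h$ and $W[U\times\R^n]$ coincide outside $S_h\times\R^n$. If $G$ occurs and $D_U>3\Gamma x$, then by \eqref{eq:total} their ground energies differ by more than $2\Gamma x$ for some complete $h$. By \eqref{eq:good}, Lemma~\ref{lem:agree} and the symmetry of $D_U$,
\[
\bbP(|D_U|>3\Gamma x)\le4\rme^n\,\bbP(\Sigma(W)>x)+4\sum_{h\text{ complete}}\bbP(|D_{S_h}|>\Gamma x).
\]
This holds for every $x\ge N$. We multiply by $nx^{n-1}$ and integrate, bounding the left side by $1$ for $x<N$. The result is
\[
\Big(\frac{\delta(U)}{3\Gamma}\Big)^n\le N^n+4\rme^n\,\|\Sigma(W)\|_n^n+4\rme^n\max_{h\text{ complete}}\Big(\frac{\delta(S_h)}{\Gamma}\Big)^n .
\]
Taking $n$-th roots and inserting \eqref{eq:remainder} yields \eqref{eq:resample}.\qed

\section{Proof of Theorem~\ref{th:energy}: summing over boundary scales}\label{sec:energy}

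We take $n$ large enough for Theorem~\ref{th:local} to apply, with $\alpha\le1/8$.

\subsection{The upper bounds}

A cube is \emph{dyadic} if it has the form $z+\{0,\dots,\ell-1\}^d$, with $\ell$ a power of two and $z\in\ell\Z^d$. The maximal admissible dyadic cubes form a partition $\mathcal W$ of $\Lambda$. If $Q\in\mathcal W$ has side $\ell$, its dyadic parent is not admissible, and so $r\le6\ell$ on $Q$. At most $CL^{d-1}\ell$ sites of $\Lambda$ satisfy this inequality, hence
\begin{equation}\label{eq:count}
\#\{Q\in\mathcal W:\ell(Q)=\ell\}\le C(L/\ell)^{d-1}.
\end{equation}

For $r\ge0$, let $U_r$ be the union of the cubes of $\mathcal W$ of side at least $r/6$. It contains every site with $r(v)>r$, and $U_0=\Lambda$. Let $\mathcal G_r$ be generated by the noises above $\Lambda\setminus U_r$, so that $\mathcal G_r\subset\cF_r$.

Starting from $\mathcal G_r$, we reveal the noise above the cubes of $U_r$ one at a time. The increment of the Doob martingale of $\GE$ at the cube $Q$ is a conditional expectation of $-D_Q$, so its $L^n$ norm is at most $\delta(Q)$. Burkholder's inequality \cite{Bur} and Minkowski's inequality, followed by \eqref{eq:loc1} and \eqref{eq:count}, give
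\begin{equation}\label{eq:burk}
\big\|\GE-\bbE[\GE\,|\,\mathcal G_r]\big\|_n^2\le C_*\sum_{Q\in\mathcal W,\ Q\subset U_r}\delta(Q)^2\le C_*L^{d-1}\sum_{r/6\le\ell\le3L}\ell^{2\gamma-d+1},
\end{equation}
where $\ell$ runs over $\{1,2,4,\dots\}$.

For $d=2$ the exponent in the last sum is $4\alpha-1\le-\frac12$. The case $r=0$ is then the upper bound in \eqref{eq:main}. The case $r\ge1$ gives \eqref{eq:layer}, because $\bbE[\GE\,|\,\cF_r]$ is the best $\cF_r$-measurable approximation of $\GE$ in $L^2$. For $d=3$ the exponent is $4\alpha$, and $r=0$ gives the variance bound of Remark~\ref{rem:three}.

\subsection{The lower bound}

Let $v\in\Lambda$ satisfy $r(v)=1$. It has a neighbour at which $\phi$ vanishes. By \eqref{eq:loc2}, there is $\rho=\rho(n,b,\lambda)$ such that $\bbP(|\phi_v|\le\rho)\ge\frac12$ for all such $v$.

Let $f$ be the indicator of the ball of radius $\rho+1$ in $\R^n$, normalised in $L^2$, and set
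\[
X_v:=W_v(f),\qquad\beta(y):=\int_{\R^n}b(y'-y)f(y')\,\dd y' .
\]
Then $0\le\beta\le1$, and $\beta(y)=\beta(0)>0$ for $|y|\le\rho$. We can write $\eta_{v,y}=X_v\beta(y)+\eta^\perp_{v,y}$, where $\eta^\perp_{v,\cdot}$ is independent of $X_v$.

With the rest of the disorder fixed, $\GE$ is a minimum of affine functions of $X_v$ with bounded slopes. It is therefore Lipschitz, with derivative $\lambda\beta(\phi_v)$ almost everywhere. Gaussian integration by parts yields
\[
\bbE[X_v\GE]=\lambda\,\bbE[\beta(\phi_v)]\ge\tfrac12\lambda\beta(0).
\]
The $X_v$ are independent standard Gaussian variables, and there are at least $L^{d-1}$ sites with $r(v)=1$. By Bessel's inequality,
\[
\Var(\GE)\ge\sum_{v:\,r(v)=1}\bbE[X_v\GE]^2\ge c_*L^{d-1}.
\]
This completes the proof of Theorem~\ref{th:energy}.\qed

\appendix

\section{On the heat kernel in a box}\label{sec:heat}

We check that for $t\ge0$, $\tau:=\sqrt{1+t}$, $u,v\in\Lambda_{L+1}$ and $i,i'\in\{0,1\}$,
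\begin{equation}\label{eq:heat}
|\nabla_u^i\nabla_v^{i'}q_t(u,v)|\le C\tau^{-d-i-i'}\big(1+|u-v|/\tau\big)^{-d-1}.
\end{equation}

\smallskip\noindent\emph{The case $t\le L^2$.}
The heat kernel $p_t$ on $\Z^d$ has Fourier transform $\exp(-2t\sum_a(1-\cos k_a))$. Integrating by parts $2d+2$ times in the inversion formula gives
\[
|\nabla^ip_t(v)|\le C\tau^{-d-i}(1+|v|/\tau)^{-2d-2},\qquad i\le2 .
\]
By the method of images, $q_t(u,v)$ is a signed sum of the terms $p_t(u-v')$, where $v'$ runs over the images of $v$ under the group generated by the reflections in the hyperplanes $\{v_a=\pm(L+1)\}$. Every image satisfies $|u-v'|\ge|u-v|$, and the images form $2^d$ lattices of spacing $4L+4\ge\tau$. Summing over them gives \eqref{eq:heat}.

\smallskip\noindent\emph{The case $t\ge L^2$.}
We expand $q_t$ in the orthonormal basis of products of sines, indexed by $k\in\{1,\dots,2L+1\}^d$. The $k$-th function is bounded by $CL^{-d/2}$, its differences are bounded by $C|k|L^{-d/2-1}$, and its eigenvalue for $-\Delta$ is at least $c|k|^2/L^2$. The left side of \eqref{eq:heat} is thus at most $CL^{-d-i-i'}\rme^{-ct/L^2}\le C\tau^{-d-i-i'}$. This suffices, since $|u-v|\le C\tau$.

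\begin{thebibliography}{DEHP24}

\bibitem[AB26]{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124 (2026).

\bibitem[AD14]{AD} A.~Auffinger and M.~Damron. A simplified proof of the relation between scaling exponents in first-passage percolation. \emph{Ann. Probab.} 42 (2014), 1197--1211.

\bibitem[BF93]{BF} L.~Balents and D.~S.~Fisher. Large-$N$ expansion of $(4-\varepsilon)$-dimensional oriented manifolds in random media. \emph{Phys. Rev. B} 48 (1993), 5949--5963.

\bibitem[BSS26]{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214 (2026).

\bibitem[BK26]{BK} G.~Ben Arous and P.~Kivimae. Wandering exponents and the free energy of the high-dimensional elastic polymer. arXiv:2605.05631 (2026).

\bibitem[Bur73]{Bur} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

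\bibitem[Cha13]{Cha} S.~Chatterjee. The universal relation between scaling exponents in first-passage percolation. \emph{Ann. of Math.} 177 (2013), 663--697.

\bibitem[DEHP24]{DEHP} B.~Dembin, D.~Elboim, D.~Hadas and R.~Peled. Minimal surfaces in random environment. arXiv:2401.06768 (2024).

\bibitem[DEP25]{DEP} B.~Dembin, D.~Elboim and R.~Peled. Minimal surfaces in strongly correlated random environments. arXiv:2504.10379 (2025).

\bibitem[DG24]{DG} B.~Dembin and C.~Garban. Superconcentration for minimal surfaces in first passage percolation and disordered Ising ferromagnets. \emph{Probab. Theory Related Fields} 190 (2024).

\bibitem[HH85]{HH} D.~A.~Huse and C.~L.~Henley. Pinning and roughening of domain walls in Ising systems due to random impurities. \emph{Phys. Rev. Lett.} 54 (1985), 2708--2711.

\bibitem[JL84]{JL} W.~B.~Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26 (1984), 189--206.

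\bibitem[MP91]{MP} M.~M\'ezard and G.~Parisi. Replica field theory for random manifolds. \emph{J. Physique I} 1 (1991), 809--836.

\bibitem[SVBO88]{SVBO} U.~Schulz, J.~Villain, E.~Br\'ezin and H.~Orland. Thermal fluctuations in some random field models. \emph{J. Stat. Phys.} 51 (1988), 1--27.

\bibitem[Su26]{Su} Z.-Y.~Su. How to improve on the Efron--Stein inequality. arXiv:2611.31241 (2026).

\end{thebibliography}

\end{document}
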